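# Penrose's eight-conic theorem in every degree and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penrose's theorem completes a cube of seven conics, in double contact along the edges and subject to a condition on each face, by an eighth conic. We prove it for irreducible hypersurfaces of arbitrary degrees in $\mathbb P^n$, $n\ge2$. Double contact becomes tangency along the whole intersection. In the plane, the face condition asks that one curve cut out the contact points of the face. We give uniqueness criteria and extend the theorem to hypercubes. We also decide exactly when the face condition can be dropped. For smooth hypersurfaces of degree $d$ in simple contact, it is automatic if $n\ge5$ or $(n,d)=(4,2)$. For every other $n$ and even $d$, the theorem is false without it.

## 1 Introduction

Two conics usually cross in four points. When these merge in pairs, the conics are in double contact, and the line through the two points is their chord of contact. The theorems of Pappus, Pascal and Brianchon are degenerate cases of one statement about this relation. It was found by Penrose and proved by Arnold, Chern, Eide, Gunn, Neukirchner and Penrose [ACE+].

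> *Place conics at seven vertices of a cube so that neighbors are in double contact and the four chords of each face are concurrent. Then the last vertex can be filled by a conic subject to the same rules.*

Now take two quartics whose sixteen intersections merge into eight tangencies. These eight points need not lie on a conic, so nothing plays the role of the chord. However, it is observed in [ACE+, §7.3] that the eight contact points of a Penrose face lie on a conic. This property makes sense in any degree, and we take it as the hypothesis.

> *Place smooth quartics, no three through a point, at seven vertices of a cube so that neighbors touch in eight points and the 32 contact points of each face lie on a quartic. Then an eighth quartic is in contact with the three neighbors of the last vertex.*

The eighth conic satisfies 6 conditions with 5 parameters. The eighth quartic satisfies 24 conditions with 14. The degrees may also differ: a line, three conics and three cubics are completed by a quartic.

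## 2 Overview

These statements are instances of one theorem, valid for all degrees and dimensions.

Section 3 defines contact and the face condition. Section 4 states the three main theorems and proves the first two, on existence and uniqueness. Section 5 gives new cubes and examples showing the need for our hypotheses. Section 6 proves the third theorem, on dropping the face condition, with one lemma deferred to the Appendix. Section 7 treats hypercubes and reducible members, and shows that every configuration of smooth plane curves comes from a symmetric matrix. Sections 8 and 9 discuss earlier work and open questions.

The existence proof rests on a classical device of Dixon (Lemma 6).

## 3 Background and notation

### 3.1 Contact

We work in $\mathbb P^n$ over $\mathbb C$, with $n\ge2$. A *hypersurface* is a nonzero form up to scale, and the same letter denotes its zero set. A form with a repeated factor counts as reducible.

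Hypersurfaces $A,B$ are *in contact* if they are coprime and their intersection cycle is even: $A\cdot B=2Z$. We call $Z$ the *contact divisor*. For smooth $A,B$, the contact is *simple* if $Z$ is reduced and smooth. By Bézout's theorem, contact between hypersurfaces of the same degree $d$ requires $d$ to be even.

Distinct irreducible $A,B$ are in *ring contact* if $B=A+p^2$ after scaling. The form $p$, unique up to scale, is the *chord*. For conics this is double contact.

**Lemma 1.** *Let $A$ be smooth of degree $2m$, with $n\ge3$ or $m=1$. If $B$ has degree $2m$ and is in contact with $A$, then $B=\lambda A+p^2$. Here $\lambda\ne0$ unless $B$ is a square.*

*Proof.* The hypersurface $A$ is simply connected, by the Lefschetz theorem or because it is a conic. So $\operatorname{Pic}A$ has no torsion and $\mathcal O(Z)\cong\mathcal O_A(m)$. Thus $Z$ is cut out by a form $p$, which can be scaled so that $B=p^2$ on $A$. ∎

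### 3.2 Coherent faces

**Definition.** A *face* is a cyclically ordered quadruple $(A,B,C,D)$ of hypersurfaces. It is *coherent* if $\deg AC=\deg BD$ and
$$BD-\lambda AC=H^2\tag{1}$$
for a constant $\lambda\neq0$ and a form $H$, the *face form*.

**Lemma 2.** *In a coherent face, if $A$ is in contact with $B$ and coprime to $D$, then $A$ is in contact with $D$.*

*Proof.* By (1), $A\cdot B+A\cdot D=2A\cdot H$. ∎

**Lemma 3.** *Consider a face of smooth plane curves, no three through a point, with neighbors in contact. It is coherent if and only if one curve $H$ cuts out, on each of the four, the sum of its two contact divisors. If all four have degree $d$ and the contacts are simple, this says that the $2d^2$ contact points lie on a curve of degree $d$.*

*Proof.* Necessity follows by restricting (1). Conversely, given $H$, Bézout's theorem yields $\deg H^2=\deg BD=\deg AC$. The function $H^2/BD$ is a nonzero constant on $A$ and on $C$, and the two constants agree at a point of $A\cap C$. After scaling $H$, the form $BD-H^2$ is therefore a constant multiple of $AC$. It is nonzero because $BD$ is not a square.

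For the last assertion, a curve of degree $d$ through all the contact points is none of the four curves. So it meets each of them exactly in its $d^2$ contact points. ∎

Once the degrees match, this condition asks that a certain 2-torsion line bundle on $A\cup C$ be trivial. As for conics, it is a discrete choice of branch.

The next lemma shows that coherence is Penrose's condition whenever chords exist. For conics, formula (2) appears in [ACE+, §6.1].

**Lemma 4.** *(a) Let $A$ be irreducible, $B=A+p^2$ and $D=A+q^2$. The hypersurfaces $C$ for which $(A,B,C,D)$ is coherent are*
$$\begin{aligned}C_a&=(1-a^2)A+p^2+2apq+q^2\\&=(1-a^2)B+(ap+q)^2=(1-a^2)D+(p+aq)^2,\qquad a\in\mathbb C.\end{aligned}\tag{2}$$

*(b) A face of four distinct irreducible hypersurfaces, with neighbors in ring contact, is coherent if and only if its four chords lie in a pencil.*

*Proof.* (a) Equation (1) gives $H\equiv\pm pq \pmod A$, so we may take $H=pq-aA$. Then $BD-H^2=AC_a$.

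(b) Necessity follows from (2). For the converse, scale so that
$$B=A+p^2,\quad D=A+q^2,\quad C=B+s^2,\quad \kappa C=D+t^2 .$$
Then
$$(\kappa-1)C=q^2+t^2-p^2-s^2.\tag{3}$$
If the chords lie in a pencil, the right side is reducible or zero. Hence $\kappa=1$ and
$$(p+q)(p-q)=(t+s)(t-s)\neq0.\tag{4}$$
Two generators of a pencil are algebraically independent, so (4) is an identity of binary quadratic forms. After a change of sign of $s$, we get $t+s=\tau(p+q)$ and $t-s=\tau^{-1}(p-q)$ for a constant $\tau$. Thus $s=\sigma p+\rho q$ with $\rho^2-\sigma^2=1$, and
$$C=A+\rho^2p^2+2\sigma\rho\,pq+\rho^2q^2 .$$
Since $C\ne A$, we have $\rho\ne0$ and $C=\rho^2C_{\sigma/\rho}$. ∎

**Lemma 5.** *If a coherent face consists of four distinct irreducible forms that do not lie in a pencil, then $\lambda$ and $H^2$ in (1) are unique.*

*Proof.* Suppose also that $BD-\kappa\lambda AC=H'^2$ with $\kappa\ne1$. Then
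$$(H-H')(H+H')=(\kappa-1)\lambda AC,\qquad(\sqrt\kappa H-H')(\sqrt\kappa H+H')=(\kappa-1)BD.$$
Unique factorization puts all four forms in the pencil $\langle H,H'\rangle$. ∎

### 3.3 Dixon's lemma

For irreducible $F$, the following argument is the one in [AV, proof of Thm. 3.1]. It goes back to Dixon [Dix]; see also [PV].

**Lemma 6.** *Let $F$ be a nonconstant form. Let $M$ be a symmetric matrix of forms, with $2\deg M_{ij}=\deg M_{ii}+\deg M_{jj}$, whose principal $2\times2$ minors are divisible by $F$. Suppose that $F$ is irreducible, or that $F\setminus\bigcup_i M_{ii}$ is connected and dense in $F$. Then, after symmetric changes of sign off the diagonal, every $r\times r$ minor of $M$ is divisible by $F^{r-1}$.*

*Proof.* If $F$ is irreducible and divides every diagonal entry, then it divides every entry and we are done. Otherwise we may assume that $M_{11}$ is coprime to $F$. For $1<i<j$, the form $F$ divides
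$$(M_{11}M_{ij}-M_{1i}M_{1j})(M_{11}M_{ij}+M_{1i}M_{1j}).$$

We claim that $F$ divides one factor. This is clear if $F$ is irreducible. In the other case, $M_{1i}M_{1j}/(M_{11}M_{ij})$ is a regular function with square $1$ on the connected dense set, hence is constant. So one factor is coprime to $F$, and $F$ divides the other.

Choose the sign of $M_{ij}$ so that $F$ divides the first factor. Then $M_{11}M=vv^T+FP$, where $v$ is the first column of $M$ and $P$ is a polynomial matrix. By multilinearity, the $r\times r$ minors of the right side are divisible by $F^{r-1}$. Since $M_{11}$ is coprime to $F$, so are those of $M$. ∎

## 4 The main theorems

Throughout, $\{i,j,k\}=\{1,2,3\}$. A *7-configuration* consists of seven distinct irreducible hypersurfaces at vertices of a cube: $S_0$, its neighbors $S_1,S_2,S_3$, and $A_1,A_2,A_3$, where $A_k$ is adjacent to $S_i$ and $S_j$. We consider two conditions.

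**(i)** Neighbors are in contact.

**(ii)** The three faces $(S_0,S_i,A_k,S_j)$ are coherent.

A *completion* is a hypersurface $T$ for which the three new faces $(S_k,A_i,T,A_j)$ are coherent. As for conics, it may be degenerate.

**Theorem 1 (8-hypersurface theorem).** *Every 7-configuration in $\mathbb P^n$ that satisfies (i) and (ii) has a completion, whatever the degrees. A completion is in contact with each $A_k$ that it does not contain. It contains none of them if no three of the seven share a subvariety of codimension two.*

The proof produces a specific completion $T$ from a matrix $M$, given in (5) below. When all degrees are equal, we call the configuration *dependent* if $Mb\equiv0\pmod{S_0}$ for a constant vector $b\neq0$.

If $S_0$ is smooth, then $M$ restricts on it to $(s_as_b)_{a,b}$, where the sections $s_1,s_2,s_3$ define the three contact divisors. So dependence means that these divisors lie in a pencil. For conics, it means that the three chords of $S_0$ are concurrent.

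**Theorem 2 (Uniqueness).** *In Theorem 1, suppose that none of the three given faces lies in a pencil.*

*(a) If all degrees are equal, there are at most two completions, and there is only one unless the configuration is dependent.*

*(b) If the degrees are not all equal, every completion other than $T$ is reducible. There is no other completion if $A_1,A_2,A_3$ are smooth and share no subvariety of codimension two.*

By Lemmas 1 and 4, the case of degree two gives the 8-conic and 8-quadric theorems of [ACE+] for regular conics and quadrics. The appendix of [ACE+] shows that two completions do occur in (a).

**Theorem 3 (The face condition).** *Let $d\ge2$ be even. Consider 7-configurations of smooth hypersurfaces of degree $d$ in $\mathbb P^n$ whose neighbors are in simple contact.*

*(a) If $n\ge5$, or if $n=4$ and $d=2$, every such configuration satisfies (ii), and so has a completion.*

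*(b) For every other pair $(n,d)$, some such configuration has no completion. In it, the only forms of degree $d$ in contact with all of $A_1,A_2,A_3$ are perfect squares.*

The exception in (b) is unavoidable, since a square meets everything with even multiplicity.

### 4.1 Existence

*Proof of Theorem 1.* Fix forms $S_0,\dots,S_3$, and scale $A_k$ so that $S_iS_j-S_0A_k=H_k^2$. Put
$$M=\begin{pmatrix}S_1&H_3&H_2\\H_3&S_2&H_1\\H_2&H_1&S_3\end{pmatrix},\tag{5}$$
with signs chosen by Lemma 6 for $F=S_0$. Then
$$T=\frac{\det M}{S_0^2},\qquad N=\frac{\operatorname{adj}M}{S_0}=\begin{pmatrix}A_1&K_3&K_2\\K_3&A_2&K_1\\K_2&K_1&A_3\end{pmatrix}$$
are polynomial, and
$$H_1H_2H_3\equiv S_1S_2S_3\pmod{S_0}.\tag{6}$$
A $3\times3$ matrix satisfies $\operatorname{adj}\operatorname{adj}M=(\det M)M$. Therefore
$$\operatorname{adj}N=TM,\qquad MN=S_0T\cdot\mathrm{Id},\qquad\det N=S_0T^2.\tag{7}$$
The diagonal of the first identity reads
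$$A_iA_j-S_kT=K_k^2 .\tag{8}$$
Since $A_iA_j$ is not a square, $T\ne0$. So $T$ is a completion.

The contact assertion is Lemma 2. Finally, suppose that a completion is divisible by $A_1$. In its equation (8) for $k=3$, the face form is then divisible by $A_1$. Dividing by $A_1$ puts $A_2$ in the ideal $(A_1,S_3)$, so these three share a subvariety of codimension two. ∎

**Remark.** Suppose that the seven hypersurfaces are real and no face lies in a pencil. By Lemma 5 each $H_k^2$ is real, and then by (6) so is $H_1H_2H_3$. Hence $T$ is real.

### 4.2 Uniqueness

*Proof of Theorem 2.* Put $e_k=\deg S_k-\deg S_0$. Let $T'$ be a completion not proportional to $T$, with
$$A_iA_j-\lambda_kS_kT'=K_k'^2 .\tag{9}$$
Compare this with (8) modulo the prime $S_k$. After a change of sign, $K_k'=K_k+u_kS_k$, and so
$$\lambda_kT'=T-2u_kK_k-u_k^2S_k .\tag{10}$$
Each $u_k$ is therefore a nonzero form, of degree $(e_i+e_j)/2$.

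**Equal degrees.** We use the following fact. If a form is a homogeneous rational function of degree one in two coprime forms of equal degree, then it lies in their pencil. Indeed, distinct members of the pencil are coprime, so in lowest terms the denominator is constant.

The $u_k$ are now constants. Let $U$ be the symmetric matrix with zero diagonal and $U_{ij}=1/u_k$, and put $G=N-TU$. Expanding and using (7), we find
$$\operatorname{adj}G=T\widetilde M,\qquad\det G=T^2S,\qquad\text{and hence}\qquad\operatorname{adj}\widetilde M=SG .$$
Here $S$ and the entries of $\widetilde M$ are forms of the common degree. By (10), $\widetilde M_{kk}=-\lambda_kT'/u_k^2$. So there are constants $\kappa_k\neq0$ with
$$(\kappa_kT'-\widetilde M_{ij})(\kappa_kT'+\widetilde M_{ij})=SA_k.\tag{11}$$

Suppose that $S\ne0$. Since $A_k$ is irreducible, the two factors in (11) are proportional to $A_k$ and $S$. So $A_1,A_2,A_3$ and all entries of $\widetilde M$ lie in $\langle S,T'\rangle=\langle A_1,A_2\rangle$. Apply the fact above successively to
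$$G=\frac{\operatorname{adj}\widetilde M}{S},\quad T=\frac{(\operatorname{adj}G)_{11}}{\widetilde M_{11}},\quad N=G+TU,\quad M=\frac{\operatorname{adj}N}{T},\quad S_0=\frac{(\operatorname{adj}M)_{11}}{A_1}.$$
It puts all seven hypersurfaces in one pencil, contrary to hypothesis.

Thus $S=0$. By (11), $\widetilde M$ is $T'$ times a constant symmetric matrix. That matrix has zero adjugate and nonzero diagonal entries, so it equals $cc^T$ with all $c_k\ne0$. From $G\widetilde M=0$ we get $Nc=TUc$. Multiplying by $M$ and using (7) gives
$$Mb=S_0c,\qquad b=Uc.\tag{12}$$
Hence the configuration is dependent.

The constant vectors $b$ with $Mb\equiv0\pmod{S_0}$ form a space of dimension one. Otherwise a nonzero one would have $b_3=0$. This would put $H_3$ and $S_2$, and then $A_3$, in the pencil $\langle S_0,S_1\rangle$. So (12) determines $(b,c)$ up to a common scalar. The system $Uc=b$ for the three unknown entries of $U$ has determinant $\pm2c_1c_2c_3\ne0$. It determines $U$, and then (10) determines $T'$. This proves (a).

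**Unequal degrees.** The sums $e_i+e_j$ are nonnegative and not all zero, so $\deg T'>0$. Say $e_1+e_2>0$. Let $N'$ be $N$ with each $K_k$ replaced by $K'_k$. We show that Lemma 6 cannot apply to $N'$ with $F=T'$.

If it did, then after changes of sign $M'=\operatorname{adj}N'/T'$ and $S'=\det N'/T'^2$ would be polynomial, with
$$\operatorname{adj}M'=S'N',\qquad\det M'=S'^2T',\qquad M'_{kk}=\lambda_kS_k .$$
Divide row and column $k$ of $M'$ by $\sqrt{\lambda_k}$. The result $M''$ has the shape (5), with off-diagonal entries $H'_k$ satisfying
$$S_iS_j-H_k'^2=S'A_k/(\lambda_i\lambda_j).$$
The prime $A_3$ divides $H_3^2-H_3'^2$, and $\deg A_3-\deg H_3=(e_1+e_2)/2>0$. Hence $H_3'=\pm H_3$ and $S'=\lambda_1\lambda_2S_0$. Lemma 5 now gives $H'_k=\pm H_k$ for all $k$.

The $2\times2$ minors of $M''$ are divisible by $S_0$, so the $H_k'$ also satisfy (6). Therefore $H'_1H'_2H'_3=H_1H_2H_3$ and $\det M''=\det M$. This makes $T'$ proportional to $T$, a contradiction. In particular, $T'$ is reducible.

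Now let the $A_k$ be smooth, with no common subvariety of codimension two. Suppose that $XY$ divides $T'$, with $X,Y$ nonconstant. We claim that no component of $X\cap Y$ lies in $A_1\cup A_2\cup A_3$. Otherwise it contains a point on, say, $A_1$ but not on $A_2$. At that point $K_3'$ vanishes, so $A_1A_2-K_3'^2$ has nonzero gradient, while $S_3T'$ has zero gradient. This contradicts (9).

Hence no $A_k$ divides the reducible form $T'$, and any two components of $T'$ meet outside the $A_k$. So Lemma 6 applies, which we have excluded. This proves (b). ∎

## 5 Examples

**Example 5.1 (Cubes without chords).** In the plane, take a symmetric matrix of forms
$$\begin{pmatrix}Q&V\\V^T&E\end{pmatrix},\tag{13}$$
with $Q$ of size $r\times r$ and $E$ of size $3\times3$. Place its eight principal minors that contain $Q$ on the cube. By the Desnanot–Jacobi identity, all six faces are coherent.

Choose general quadratic entries in $Q$, linear entries in $V$ and constants in $E$. The eight curves have degree $2r$. By taking Schur complements, each is the determinant of a general symmetric matrix of quadrics. Each is smooth by Bertini's theorem, since symmetric matrices of corank at least two have codimension three.

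On $S_0=\det Q$, the cokernel $L$ of $Q:\mathcal O(-1)^r\to\mathcal O(1)^r$ is a line bundle, and $\operatorname{adj}Q$ is a nowhere vanishing quadratic form on it. If $v_k$ is the $k$th column of $V$, then
$$S_k\equiv-v_k^T(\operatorname{adj}Q)v_k\pmod{S_0}.$$
So $S_k$ is in contact with $S_0$ along the zero divisor of the section $v_k$ of $L$. The other edges are contacts by Lemma 2.

For $r=1$ this is the Penrose cube. For $r\geq2$, the contacts on $S_0$ are not ring contacts. Ring contact would give $L\cong\mathcal O(r)$, whereas the resolution gives $H^0(L(-2))=0$. The case $r=2$ gives eight quartics as in the Introduction.

General linear entries throughout (13) give smooth curves of degrees $r,r+1,r+2,r+3$ on the four levels of the cube.

**Example 5.2 (A second completion in unequal degrees).** Let $X$ be a line tangent to a smooth conic $Y$, and let $u_1,u_2,u_3$ be general linear forms. Put
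$$S_0=X,\qquad S_k=Y-u_kX,\qquad A_k=(u_i+u_j)Y-(u_i^2+u_iu_j+u_j^2)X .$$
These curves are smooth, and they satisfy (i) and (ii) with $H_k=Y-(u_i+u_j)X$. Define
$$T_+=(u_1u_2+u_1u_3+u_2u_3)\bigl(Y-(u_1+u_2+u_3)X\bigr),\qquad T_-=T_++4u_1u_2u_3X .$$
Expansion gives $A_iA_j-S_kT_\pm=(u_kS_k\pm u_iu_jX)^2$, so both quartics are completions. All seven curves pass through $X\cap Y$. Thus the condition on common subvarieties in Theorem 2(b) cannot be omitted.

**Example 5.3 (A reducible $S_0$).** Take
$$S_0=xy,\quad S_1=x^2+y^2,\quad S_2=xy+z^2,\quad S_3=xy+4z^2,$$
$$A_1=xy+5z^2,\quad A_2=x^2+y^2+8z^2,\quad A_3=x^2+y^2-2z^2 .$$
Conditions (i) and (ii) hold, with face forms $2z^2$, $2z(x-y)$ and $z(x+y)$.

A completion must belong to the family (2) at $S_2$ and to the family (2) at $S_3$. Their terms linear in $z$ are multiples of $z(x+y)$ and $z(x-y)$ respectively, so both parameters vanish. This leaves $10z^2-x^2-y^2$ and $10z^2+x^2+y^2$, which are different conics.

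So Theorem 1 needs some hypothesis on $S_0$. There is no conflict with [ACE+], because the edge $S_0S_1$ has two chords $x\pm y$ and its two faces use different ones.

## 6 When the face condition can be dropped

### 6.1 High dimensions

*Proof of Theorem 3(a).* By Lemma 1, all contacts are ring contacts. Normalize a face as in the proof of Lemma 4(b). Since $n\ge4$, the four chords have a common zero, and the right side of (3) is singular there. As $C$ is smooth, $\kappa=1$, so (4) holds. By unique factorization,
$$p+q=\alpha\beta,\quad p-q=\gamma\delta,\quad t+s=\alpha\gamma,\quad t-s=\beta\delta,$$
where $\deg\alpha=\deg\delta$ and $\deg\beta=\deg\gamma$.

If $\alpha$ or $\beta$ is constant, the chords lie in a pencil, and the face is coherent by Lemma 4(b). This always happens when $d=2$. Otherwise $n\ge5$, and the five forms $A,\alpha,\beta,\gamma,\delta$ have a common zero. The form $p=(\alpha\beta+\gamma\delta)/2$ is singular there. Hence so is the contact divisor $A=p=0$, contrary to simplicity. ∎

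### 6.2 Counterexamples

*Proof of Theorem 3(b).* In both constructions below, all edges are ring contacts. By Lemma 2, a completion is equal to or in contact with each $A_k$. We exclude all nonsquares of degree $d$ with this property, and then exclude square completions.

For the second step, note that if $B$ is irreducible, the second line of (2) shows that $C_a$ is a square only for $a=\pm1$. In that case $C_a=(p\pm q)^2$.

**Degree two, $n=2,3$.** In $\mathbb P^3$ put $r=2x+y+z$ and
$$S_1=x^2+y^2-z^2+w^2,\quad S_0=S_1+x^2,\quad S_2=S_0+y^2,\quad A_3=S_2-z^2=2S_1-w^2,$$
$$S_3=S_0+r^2,\qquad A_2=S_1+r^2,\qquad A_1=S_2+r^2 .$$
For $n=2$, restrict to the plane $w=y$. The determinants are:

| | $S_0$ | $S_1$ | $S_2$ | $S_3$ | $A_1$ | $A_2$ | $A_3$ | $2S_1$ |
|---|---|---|---|---|---|---|---|---|
| $n=3$ | $-2$ | $-1$ | $-4$ | $-6$ | $-10$ | $-5$ | $-8$ | $-16$ |
| $n=2$ | $-4$ | $-2$ | $-6$ | $-10$ | $-14$ | $-9$ | $-12$ | $-16$ |

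So all seven are smooth. All contacts are simple, since $p$ is tangent to $A$ only if $\det(A+p^2)=\det A$.

By Lemma 1, a nonsquare candidate satisfies $T=\lambda_kA_k+x_k^2$ with $\lambda_k\neq0$ for each $k$. Then $\mu_{ij}=\lambda_j/\lambda_i$ is a root of $\det(A_i-\mu A_j)$, computed on the plane $w=y$, and $\mu_{12}\mu_{23}=\mu_{13}$. On that plane,
$$\begin{aligned}\det(A_1-\mu A_2)&=(\mu-1)^2(9\mu-14),\\ \det(A_2-\mu A_3)&=3(2\mu-1)(2\mu^2-6\mu+3),\\ \det(A_1-\mu A_3)&=2(\mu-1)(6\mu^2-20\mu+7).\end{aligned}$$
The last two quadratic factors have splitting fields $\mathbb Q(\sqrt3)$ and $\mathbb Q(\sqrt{58})$. Since $\mu_{12}$ is rational, we must have $\mu_{23}=1/2$ and $\mu_{13}=1$. Then $\mu_{12}=2$, which is not a root.

A square completion would be proportional to $(y\pm \mathrm ix)^2$ by the face at $S_3$, and to $(r\pm \mathrm iz)^2$ by the face at $S_2$. This is impossible.

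**Degree $d=2m\ge4$, $n=2,3,4$.** Take general forms $\alpha,\delta$ of degree $1$, $\beta,\gamma$ of degree $m-1$, $r$ of degree $m$, and $F$ of degree $d$. Put
$$p,q=\alpha\beta\pm\gamma\delta,\qquad p',q'=\alpha\gamma\pm\beta\delta,\qquad s=\tfrac14(5p+3r),\qquad t=\tfrac14(3p+5r).$$
The forms $p,q,p',q',r$ are linearly independent. They satisfy $p^2-p'^2=q^2-q'^2$ and $p^2-s^2=r^2-t^2$. Define
$$S_0=F,\quad S_1=F+p^2,\quad S_2=F+q^2,\quad S_3=F+r^2,$$
$$A_1=S_2+r^2=S_3+q^2,\quad A_2=S_1-s^2=S_3-t^2,\quad A_3=S_1-p'^2=S_2-q'^2 .$$
The chords $r,s,t$ are smooth. By Bertini's theorem, $p,q,p',q'$ are singular only on the set $\alpha=\beta=\gamma=\delta=0$, which is finite because $n\le4$. As $F$ is general, the seven hypersurfaces are smooth and the nine contacts are simple.

The differences
$$A_1-A_2=q^2+t^2,\qquad A_1-A_3=r^2+q'^2,\qquad A_2-A_3=p'^2-s^2$$
do not depend on $F$. As $r$ is general, they split into six distinct irreducible factors.

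Let $n=2$. The $A_k$ meet transversally, so none of them is a candidate. If a nonsquare candidate existed for general $F$, Lemma 7 in the Appendix would give forms $x_k$ with $A_i-A_j=x_j^2-x_i^2$. By unique factorization,
$$x_3\in\langle r,q'\rangle\cap\langle p',s\rangle=0 .$$
Then $A_1-A_3=-x_1^2$, which is false.

For $n=3,4$, a nonsquare candidate has the form $\lambda_kA_k+x_k^2$ with $\lambda_k\ne0$ for each $k$. Restrict it to a fixed plane, on which our data are again general. It remains a nonsquare because $A_k$ remains irreducible. This contradicts the case $n=2$.

Finally, for a square completion $\ell^2$, the faces at $S_2$ and $S_1$ give $\ell\in\langle r,q'\rangle\cap\langle p',s\rangle=0$. ∎

## 7 Determinant structure and generalizations

The existence proof needs little of the irreducibility we assumed, and it works on a cube of any dimension $\nu$. Label the vertices by subsets $I\subseteq\{1,\dots,\nu\}$.

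**Theorem 4 (Hypercubes).** *Let $S_\emptyset,S_i,S_{ij}$ be nonconstant forms such that all faces $(S_\emptyset,S_i,S_{ij},S_j)$ are coherent. Suppose that $S_\emptyset$ is irreducible, or that $S_\emptyset\setminus\bigcup_iS_i$ is connected and dense in $S_\emptyset$. After scaling, these data extend to forms $S_I$ at all vertices such that*
$$S_{I\cup\{i\}}S_{I\cup\{j\}}-S_IS_{I\cup\{i,j\}}$$
*is a square for every face. If all $S_I$ are nonzero, all neighbors are coprime, and one edge is a contact, then every edge is a contact.*

*Proof.* Scale $S_{ij}$ so that $S_iS_j-S_\emptyset S_{ij}=M_{ij}^2$, and put $M_{ii}=S_i$. Choose signs by Lemma 6. Let $M_{I,J}$ denote the submatrix with rows $I$ and columns $J$. Then
$$S_I=S_\emptyset^{\,1-|I|}\det M_{I,I}\qquad\text{and}\qquad H=S_\emptyset^{-|I|}\det M_{I\cup\{i\},\,I\cup\{j\}}$$
are polynomials. By the Desnanot–Jacobi identity, the displayed difference is $H^2$. Contact spreads from edge to edge by Lemma 2. ∎

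In the plane, the construction of Example 5.1 is exhaustive.

**Theorem 5.** *Let a plane 7-configuration satisfy (i) and (ii), with $S_0$ smooth. Then its seven curves and the completion $T$ are the principal minors containing $Q$ of a symmetric matrix of forms (13).*

*Proof.* We use [Bea, Cor. 2.4]. It states that a line bundle $L$ on a smooth plane curve, with $L^2\cong\mathcal O(s)$ for some integer $s$, is the cokernel of a symmetric matrix of forms $Q$. Here $Q$ maps between sums of line bundles on $\mathbb P^2$, and $\det Q$ defines the curve.

Write $S_0\cdot S_k=2Z_k$. Apply this result to $L=\mathcal O(Z_1)$, and scale so that $\det Q=S_0$. The divisors $2Z_1$, $Z_1+Z_2$ and $Z_1+Z_3$ are cut out by the forms $S_1,H_3,H_2$. So each $Z_k$ is the divisor of a section of a twist of $L$. This section lifts to a column $v_k$ of forms, because line bundles on $\mathbb P^2$ have no first cohomology.

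As in Example 5.1, $v_k^T(\operatorname{adj}Q)v_k$ cuts out $2Z_k$. Put $V=(v_1,v_2,v_3)$. After scaling the $v_k$ and choosing the signs of the $H_k$, we have
$$M=S_0E-V^T(\operatorname{adj}Q)V$$
for a symmetric matrix of forms $E$. These signs satisfy (6), since $\operatorname{adj}Q$ has rank one on $S_0$, so they give the same $T$. By the Schur complement formula, the principal minor of (13) with border $I$ is $S_0^{1-|I|}\det M_{I,I}$. ∎

## 8 Related research

The closest work is [ACE+], which proves the theorem for conics and for quadric surfaces. It also introduces the face conics and the matrix (13) for $r=1$, and it uses that matrix to generate hypercubes. Its outlook suggests replacing the chords in the matrix by curves of higher order. That produces ring contacts, as in Lemma 4. Theorem 1 starts from the contact conditions instead, and also covers odd degrees, mixed degrees and contacts with no chord.

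The link between contact and symmetric determinants goes back to Hesse and Dixon [Dix], and was developed by Catanese [Cat] and Beauville [Bea]. Al Ahmadieh and Vinzant [AV] use Dixon's argument to characterize full vectors of principal minors. Our existence proof applies that argument to an incomplete cube.

With numbers in place of forms, the passage from seven vertices and three faces to $T$ and the $K_k$ is Kashaev's recurrence [Kas], in the form studied by Kenyon and Pemantle [KP]. Bobenko and Schief [BS] realize it by cubes of touching circles, where the eighth circle solves an Apollonius problem. For numbers, both signs of $H_1H_2H_3$ are allowed. For forms, the congruence (6) selects one.

I have not found Theorems 1–3 in the literature beyond the cases in [ACE+].

## 9 Recapitulation and outlook

Penrose's theorem holds in all degrees and dimensions once concurrency of chords is replaced by coherence. In equal degrees, the exception to uniqueness is the direct analogue of the one for conics. For smooth hypersurfaces of one degree in simple contact, the face condition can be dropped exactly when $n\ge5$ or $(n,d)=(4,2)$.

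Two questions remain open here. We have worked only with point-wise equations, and a self-dual version for complete quadrics would have to record a chord on each degenerate edge, as Example 5.3 suggests. It would also be interesting to classify the full cubes of contact curves that have incoherent faces.

## Appendix

**Lemma 7.** *Let $q_1,q_2,q_3$ be ternary forms of even degree $d$ whose differences are squarefree and pairwise coprime. Suppose that, for a Zariski dense set of forms $F$ of degree $d$, some nonsquare of degree $d$ is in contact with the three curves $A_k=F+q_k$. Then there are forms $x_k$ with $q_1+x_1^2=q_2+x_2^2=q_3+x_3^2$.*

*Proof.* For general $F$, the $A_k$ are smooth, meet pairwise transversally, and have no common point. Removing square factors from the given form leaves a reduced curve $T$ of degree $e$, with $0<e\le d$, in contact with all three. For fixed $e$, the pairs $(F,[T])$ form a constructible set. For some $e$, this set contains a smooth irreducible variety $X$ that dominates the space of forms $F$. Write $h(j)=(j+1)(j+2)/2$.

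*Step 1: $T$ is a general curve of degree $d$.* Fix $T$, and let $G=\dot F$ be a tangent vector at a general point of a component of the fiber of $X$ over $[T]$. Let $\Gamma$ be the normalization of a component of $T$, of degree $e_0$. The multiplicities of the zeros of the $A_k$ on $\Gamma$ are locally constant along the fiber.

At a point of $\Gamma$, let $m_k$ be the order of $A_k$. At most two of the $m_k$ are nonzero. There are two cases at a zero of $A_1A_2A_3$.

- If the point lies over a singular point of $T$, the zeros there do not move. So $\operatorname{ord}G\ge\max m_k$.
- Otherwise only one $m_k$ is nonzero, since a smooth curve cannot be tangent to two transversal curves at one point. That $m_k$ is even, and $\operatorname{ord}G\ge m_k-1\geq m_k/2$.

In both cases $\operatorname{ord}G\ge\frac12\sum m_k$. So $G$ has at least $3de_0/2>de_0$ zeros on $\Gamma$, and it vanishes there. Hence $T$ divides $G$, and the fiber has dimension at most $h(d-e)$. It follows that
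$$h(d)\le\dim X\le h(e)-1+h(d-e)=h(d)-e(d-e).$$
So $e=d$, and $X$ dominates the space of curves of degree $d$.

*Step 2: the contact multiplier is constant.* Work near a general point of $X$. There $T$ is smooth, and the three contact divisors on $T$ are disjoint. Their sum $Z$ has degree $3d^2/2$.

Near a contact point with $A_k$, write $T=\lambda A_k+g^2$, with $\lambda$ and $g$ depending analytically on the point of $X$. Here $\lambda$ is a unit and $Z$ has ideal $(A_k,g)$. Differentiating along $X$ gives
$$\dot T=\lambda\dot F\quad\text{on the scheme }Z.\tag{14}$$

Let $W$ be the space of forms of degree $d$ modulo $T$. Since $\deg Z>d^2$, restriction to $Z$ is injective on $W$. Every $\dot F$ occurs, so by (14) multiplication by $\lambda$ preserves $W$. Let $c$ be an eigenvalue, and let $W'$ and $W''$ be the kernel and image of $\lambda-c$. Then $f'f''$ vanishes on $Z$ for all $f'\in W'$ and $f''\in W''$.

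Suppose that $W''\ne0$. As in the usual proof of Clifford's theorem, the map
$$\mathbb P(W')\times\mathbb P(W'')\to\operatorname{Sym}^{d^2/2}T,\qquad(f',f'')\mapsto T\cdot(f'f'')-Z$$
has finite fibers. This gives $h(d)-3\le d^2/2$, which is false. So $W''=0$, and $\lambda=c$ on $Z$.

*Step 3: conclusion.* Scale $T$ locally on $X$ so that $c=1$, and put $J=T-F$. By (14), $\dot J$ is always a multiple of $T$. If $J$ were not locally constant, it would trace out a curve with tangent direction $[T]$. Then $[T]$ would depend on at most one parameter, contrary to Step 1.

So $J$ is locally constant. The fixed form $J-q_k=T-A_k$ meets $F+q_k$ with even multiplicities for an open set of $F$. It is therefore a square $x_k^2$. ∎
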